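\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\delta^{\rm Dir}_c}
\title{Upper bounds of $L^1$-type for the first eigenvalue of the Dirac operator on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\hrulefill

\noindent{\bf Abstract}\\
We show that the first Dirac eigenvalue of an embedded mean convex surface in $\R^3$ of any genus is at most twice the average of the mean curvature. The factor cannot be lowered below $4/\pi$, so the inequality known for convex surfaces does not extend. On the sphere we characterize the first eigenvalue exactly by a scalar inequality. This gives the optimal upper bound in terms of the $L^2$-distance of the conformal factor from the round ones, and we add a lower bound of the same order. On the torus we prove sharp bounds for all products of the first eigenvalues, and we extend the bound for the first eigenvalue to every positive genus.

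\medskip
\noindent{\it Subj. Class.:} Differential geometry.

\noindent\hrulefill

\section{Introduction}

Let $(M^2,g)$ be a closed, connected, oriented surface with a spin structure. The spectrum of its Dirac operator $D$ is symmetric, and we write $\lambda_1$ for the smallest non-negative eigenvalue. In genus zero, the estimate of J.~Lott and Chr.~B\"ar (see \cite{Lo}, \cite{B92}) says that
\[ \Lambda:=\frac{\lambda_1^2\,\vol(M^2,g)}{4\pi}\ \ge\ 1 . \]

Upper bounds need more data than the volume. For a surface immersed in $\R^3$ with mean curvature $H$ and the induced spin structure, $\lambda_1^2$ is at most the average of $H^2$ (see \cite{B98}). I.~Agricola and Th.~Friedrich \cite{AF} refined this to
\begin{equation}\label{AF1}
\lambda_1^2\int_{M^2}f^2\,dM^2\le\int_{M^2}\bigl(H^2f^2+|\grad f|^2\bigr)\,dM^2
\end{equation}
for all real functions $f$; see \cite{GHR} for other ambient spaces. (Their Theorem~1 contains a second function $G$, and follows from (\ref{AF1}) applied to $(f^2+G(f)^2)^{1/2}$.) For a sphere they considered the orientation preserving conformal diffeomorphisms $\Phi:S^2\to M^2$, wrote $\Phi^*g=h_\Phi^4g_o$ with the standard metric $g_o$, and proved
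\begin{equation}\label{AF2}
\Lambda\le 1+\frac{\dd}{4\pi},\qquad \dd=\inf_\Phi\int_{S^2}\frac{|\grad h_\Phi|^2}{h_\Phi^2}\,dS^2 .
\end{equation}
They also obtained three estimates for tori. Later intrinsic results include B\"ar's bound by the hyperspherical radius \cite{B24} and comparison theorems under pointwise assumptions on the curvature or the conformal factor \cite{QSW}. On the extrinsic side, S.~Raulot \cite{Ra} used a positive mass theorem to prove
\begin{equation}\label{Rau}
\lambda_1\le\frac{1}{\vol(M^2,g)}\int_{M^2}H\,dM^2
\end{equation}
for strictly convex surfaces. His argument needs positive Gaussian curvature, and hence genus zero.

In this paper we bound $\lambda_1$ by integrals of the first power of the mean curvature or of the conformal factor $h^2$, with no assumption on the Gaussian curvature. The mean curvature of an embedded surface refers to the inner normal, and equals $1$ on the unit sphere.

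\bigskip\noindent{\bf Theorem 1:} {\it Let $M^2\subset\R^3$ be an embedded surface, and let $k\ge0$ be a constant with $H\ge-k$. For every smooth real function $f$ and every $t\ge0$,
\begin{equation}\label{T1}
\lambda_1^2\int_{M^2}f^2\,dM^2\le\bigl(1+2t(\lambda_1+k)\bigr)\int_{M^2}\frac{H^2f^2+|\grad f|^2}{1+t(H+k)}\,dM^2 .
\end{equation}
Consequently $\lambda_1^2\,\vol(M^2,g)\le2(\lambda_1+2k)\int_{M^2}|H|\,dM^2$. In particular, if $H\ge0$, then
\begin{equation}\label{T1b}
\lambda_1\le\frac{2}{\vol(M^2,g)}\int_{M^2}H\,dM^2 .
\end{equation}}

The case $t=0$ is (\ref{AF1}). The gain for $t>0$ can be arbitrarily large: in Section~5 we describe surfaces on which the best bound obtainable from (\ref{AF1}) tends to infinity, while (\ref{T1b}) remains bounded. Unlike (\ref{AF1}), the proof uses the domain bounded by $M^2$, so it does not cover general immersions.

On the sphere, the eigenvalue is determined by an inequality for two real functions. We denote by $J$ the rotation by $\pi/2$ in the tangent planes of $S^2$.

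\bigskip\noindent{\bf Theorem 2:} {\it Let $g=h^4g_o$ be a metric on $S^2$. A number $\lambda>0$ satisfies $\lambda\le\lambda_1$ if and only if
\[ \lambda^2\int_{S^2}h^2(f_1^2+f_2^2)\,dS^2\le\lambda\int_{S^2}(f_1^2-f_2^2)\,dS^2+\int_{S^2}\frac{|\grad f_1-J\grad f_2|^2}{h^2}\,dS^2 \]
for all smooth real functions $f_1,f_2$ with $\int_{S^2}(1+\lambda h^2)f_2\,dS^2=0$. In particular,
\begin{equation}\label{T2}
\lambda_1\int_{S^2}h^2\,dS^2\le4\pi ,
\end{equation}
with equality exactly for constant $h$.}

\bigskip
Inequality (\ref{T2}) suggests replacing $\dd$ by an invariant without derivatives,
\[ \varrho(M^2,g)=\sup_\Phi\frac{\int_{S^2}h_\Phi^2\,dS^2}{\sqrt{4\pi\vol(M^2,g)}}\ \in(0,1] . \]
Minimizing over $s\in\R$ shows that it measures an $L^2$-distance from the round metrics:
\begin{equation}\label{dist}
1-\varrho^2=\inf_{\Phi,\,s}\ \frac1{4\pi}\int_{S^2}(s\,h_\Phi^2-1)^2\,dS^2 .
\end{equation}

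\noindent{\bf Theorem 3:} {\it There is a universal constant $c>0$ such that every surface $(M^2,g)$ diffeomorphic to $S^2$ satisfies
\[ c\,(1-\varrho^2)\ \le\ \Lambda-1\ \le\ \frac{1-\varrho^2}{\varrho^2}
\qquad\text{and}\qquad \Lambda\le\varrho\sqrt\Lambda+\frac{\dd}{4\pi} . \]
Equality in $\Lambda\le\varrho^{-2}$ holds only for constant curvature. Nevertheless this bound is optimal in the whole range: for every $r\in(0,1]$ there is a sequence of metrics with $\varrho\to r$ and $\Lambda\to r^{-2}$.}

\bigskip
Since $\varrho\sqrt\Lambda<1$ unless the curvature is constant, the last displayed inequality is strictly stronger than (\ref{AF2}) for every non-round sphere. The lower bound is a stability statement for the Lott--B\"ar inequality. The closest earlier result is the stability of the spinorial Sobolev inequality, due to G.~Wang and M.~Zhang \cite{WZ}.

On the torus, the analogue of (\ref{T2}) holds for every spin structure and for all products of the first eigenvalues. Let $\mu_1\le\mu_2\le\dots$ be the positive eigenvalues of $D$, repeated according to their complex multiplicity.

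\bigskip\noindent{\bf Theorem 4:} {\it Let $g_o$ be a flat metric on $T^2$ and $g=h^4g_o$. For every spin structure and every $n\ge1$,
\[ \mu_1(g)\cdots\mu_n(g)\ \le\ \mu_1(g_o)\cdots\mu_n(g_o)\left(\frac{\vol(T^2,g_o)}{\int_{T^2}h^2\,dT^2}\right)^{n} . \]}

The case $n=1$ implies Theorem~3 and the first inequality of Theorem~4 in \cite{AF}, and is strictly stronger for non-constant $h$. It does not imply the second inequality of their Theorem~4.

For a surface of any positive genus, let $\Theta$ be the set of real harmonic $1$-forms $\eta$ such that the operator $\psi\mapsto D\psi+i\eta\cdot\psi$ has a non-trivial kernel. This set is not empty, and depends only on the conformal class and the spin structure.

\bigskip\noindent{\bf Theorem 5:} {\it Let $M^2$ have positive genus and let $g=h^4g_o$, where $g_o$ is any metric. For every $\eta\in\Theta$,
\[ \lambda_1\le\max_{\xi}\ \frac{\int_{M^2}\langle\eta,\xi\rangle_{g_o}\,dM_o^2}{\int_{M^2}h^2\,|\xi|_{g_o}\,dM_o^2} , \]
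where $\xi$ runs through the non-zero real harmonic $1$-forms.}

\bigskip
Finally we return to (\ref{Rau}). Together with $\Lambda\ge1$ it gives Minkowski's inequality, which has recently been extended to all mean convex domains (see \cite{FM}). One may therefore hope that (\ref{T1b}) holds with $1$ in place of $2$. A thin disc with many small holes shows that this is false.

\bigskip\noindent{\bf Theorem 6:} {\it For every $C<4/\pi$ there is an embedded surface $M^2\subset\R^3$ with $H\ge0$ and
\[ \lambda_1>\frac{C}{\vol(M^2,g)}\int_{M^2}H\,dM^2 . \]}

The best constant in (\ref{T1b}) thus lies between $4/\pi$ and $2$. We have not been able to determine it.

\section{Extrinsic upper bounds}

Let $\Omega$ be the compact domain bounded by $M^2$ and $N$ the inner unit normal. Spinor fields on $M^2$ are maps $\psi:M^2\to\C^2$. In terms of the Clifford multiplication of $\R^3$ and an orthonormal tangent frame $e_1,e_2$,
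\begin{equation}\label{Dext}
D\psi=H\psi-N\cdot\sum_{i=1}^2e_i\cdot\partial_{e_i}\psi
\end{equation}
(see \cite{HMZ}). The operator $D$ interchanges the images of the orthogonal projections $P_\pm=\frac12(1\pm iN\cdot)$. We write $\|\cdot\|$ for the norm of $L^2(M^2)$.

We use the following known fact (see \cite{HM} and \cite[Section 2]{B26}). For every smooth $\psi$ there is a smooth solution $\Psi:\Omega\to\C^2$ of the Euclidean equation $D^{\R^3}\Psi=0$ with $P_+\Psi=P_+\psi$ on $M^2$. The same holds with $P_-$ in place of $P_+$.

For such a solution, Green's formula gives $\int_{M^2}\langle N\cdot\Psi,\Psi\rangle=0$, that is, $\|P_+\Psi\|=\|P_-\Psi\|$. Moreover, (\ref{Dext}) becomes $(D-H)\Psi=-\partial_N\Psi$. Since the components of $\Psi$ are harmonic functions,
\[ \operatorname{Re}\int_{M^2}\langle D\Psi,\Psi\rangle-\int_{M^2}H|\Psi|^2=\int_\Omega|\nabla\Psi|^2\ \ge0 . \]
With $\psi_\pm=P_\pm\psi$ we conclude that
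\[ \int_{M^2}H|\Psi|^2\le2\operatorname{Re}\int_{M^2}\langle D\psi_+,P_-\Psi\rangle\le2\,\|D\psi_+\|\,\|\psi_+\| . \]
Because $H+k\ge0$ and $\|\Psi\|^2=2\|\psi_+\|^2$, it follows that
\[ \int_{M^2}(H+k)|\psi_+|^2\le\int_{M^2}(H+k)|\Psi|^2\le2\,\|D\psi_+\|\,\|\psi_+\|+2k\|\psi_+\|^2 . \]
Adding the same estimate for $\psi_-$ and using the Cauchy--Schwarz inequality, we obtain for every spinor field
\begin{equation}\label{trace}
\int_{M^2}(H+k)|\psi|^2\le2\,\|D\psi\|\,\|\psi\|+2k\|\psi\|^2 .
\end{equation}

Up to this point the argument is that of O.~Hijazi and S.~Montiel \cite{HM} and of B\"ar \cite{B26}, who use it to estimate mean curvature integrals from above. We obtain an estimate in the opposite direction by applying (\ref{trace}) to the image of a test spinor under $D^{-1}$.

We may assume that $\lambda_1>0$. Let $\varphi\in\C^2$ be a constant spinor of length one. By (\ref{Dext}),
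\[ |D(f\varphi)|^2=H^2f^2+|\grad f|^2 . \]
The field $\chi=D^{-1}(f\varphi)$ satisfies $\|D\chi\|=\|f\|$ and $\|\chi\|\le\|f\|/\lambda_1$. For the weight $V=1+t(H+k)$, inequality (\ref{trace}) therefore gives
\[ \int_{M^2}V|\chi|^2\le\bigl(1+2t(\lambda_1+k)\bigr)\frac{\|f\|^2}{\lambda_1^2} . \]
On the other hand,
\[ \|f\|^2=\int_{M^2}\langle\chi,D(f\varphi)\rangle\le\Bigl(\int_{M^2}V|\chi|^2\Bigr)^{1/2}\Bigl(\int_{M^2}\frac{H^2f^2+|\grad f|^2}{V}\Bigr)^{1/2}. \]
These two estimates yield (\ref{T1}).

Now take $f=1$ and replace $k$ by $2k$. Since $H+2k\ge|H|$, the integrand on the right of (\ref{T1}) is at most $|H|/t$. Letting $t\to\infty$ completes the proof of Theorem~1.

\section{Intrinsic bounds for a surface diffeomorphic to \boldmath$S^2$\unboldmath}

From now on we put $w=h^2$, so that $g=w^2g_o$. On any surface, conformal covariance reads $D(w^{-1/2}\psi)=w^{-3/2}D_o\psi$. The eigenvalue problem for $D$ is thus equivalent to
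\begin{equation}\label{conf}
D_o\psi=\lambda w\psi ,
\end{equation}
and $\lambda_1^2$ is the infimum of $\int w^{-1}|D_o\psi|^2\big/\int w|\psi|^2$. In particular, $\lambda_1$ is continuous under uniform convergence of $\log w$.

\subsection{Reduction to a scalar inequality}

We eliminate half of the components of the spinor from (\ref{conf}). For planar domains, a reduction of this kind was carried out in \cite{ABLO}.

Let $\varphi$ be a Killing spinor of length one on $S^2$, with $\nabla_X\varphi=-\frac12X\cdot\varphi$ and $D_o\varphi=\varphi$. Let $\omega=e_1\cdot e_2$ be the volume element. The spinors $\varphi,\ \omega\cdot\varphi,\ e_1\cdot\varphi,\ e_2\cdot\varphi$ form a real orthonormal frame. Hence every spinor field can be written uniquely as
\[ \psi=f_1\varphi+f_2\,\omega\cdot\varphi+X\cdot\varphi \]
with real functions $f_1,f_2$ and a vector field $X$. In dimension two,
\[ \sum e_i\cdot X\cdot e_i=0,\qquad X\cdot\omega=-JX,\qquad \sum e_i\cdot\nabla_{e_i}X=-\dv X-\dv(JX)\,\omega . \]
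Since $D_o$ anticommutes with $\omega$, these identities give
\[ D_o\psi=(f_1-\dv X)\varphi-(f_2+\dv JX)\,\omega\cdot\varphi+(\grad f_1-J\grad f_2)\cdot\varphi . \]
For $\lambda>0$, equation (\ref{conf}) is therefore the system
\begin{equation}\label{sys}
X=\frac{\grad f_1-J\grad f_2}{\lambda w},\qquad f_1-\dv X=\lambda wf_1,\qquad -f_2-\dv JX=\lambda wf_2 .
\end{equation}
These are the Euler--Lagrange equations of the quadratic form
\[ Q_\lambda(f_1,f_2)=\int_{S^2}\Bigl\{\frac{|\grad f_1-J\grad f_2|^2}{\lambda w}+f_1^2-f_2^2-\lambda w(f_1^2+f_2^2)\Bigr\}\,dS^2 . \]
Weak solutions of (\ref{conf}) are smooth. Thus $Q_\lambda$ has a non-trivial kernel if and only if $\lambda$ is an eigenvalue of $D$.

By Stokes' theorem,
\begin{equation}\label{stokes}
\int_{S^2}|\grad f_1-J\grad f_2|^2=\int_{S^2}\bigl(|\grad f_1|^2+|\grad f_2|^2\bigr).
\end{equation}
So $Q_\lambda$ is a closed, semibounded form on $H^1(S^2,\R^2)$ with discrete spectrum $q_1(\lambda)\le q_2(\lambda)\le\dots$ relative to the $L^2$-norm. By the min-max principle, each $q_j$ is continuous and strictly decreasing in $\lambda$. The constant pair $e=(0,1)$ has $Q_\lambda(e)<0$, so $q_1(\lambda)<0$ for all $\lambda>0$.

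Suppose that $a:=\lambda\max w<1$ and $\int_{S^2}f_2=0$. The first positive Laplace eigenvalue of $S^2$ is $2$, and (\ref{stokes}) gives
\[ Q_\lambda(f_1,f_2)\ge(1-a)\int_{S^2}f_1^2+\Bigl(\frac2a-1-a\Bigr)\int_{S^2}f_2^2 . \]
Both coefficients are positive, so $q_2(\lambda)>0$ for small $\lambda$. No $q_j$ vanishes on the interval $(0,\lambda_1)$, whereas some $q_j$ with $j\ge2$ vanishes at $\lambda_1$. It follows that $q_2(\lambda_1)=0$. In other words, $q_2(\lambda)\ge0$ if and only if $\lambda\le\lambda_1$.

The condition $\int_{S^2}(1+\lambda w)f_2=0$ defines the $Q_\lambda$-orthogonal complement of $e$. Since $Q_\lambda(e)<0$, the form is non-negative on this hyperplane if and only if $q_2(\lambda)\ge0$. This is the characterization of $\lambda_1$ in Theorem~2.

For $f_2=0$ the side condition is satisfied, and we obtain for every real function $f$
\begin{equation}\label{scalar}
\lambda_1^2\int_{S^2}h^2f^2\le\lambda_1\int_{S^2}f^2+\int_{S^2}\frac{|\grad f|^2}{h^2} .
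\end{equation}
The choice $f=1$ gives (\ref{T2}). In case of equality, the pair $(1,0)$ minimizes $Q_{\lambda_1}$ on the hyperplane, and hence lies in the kernel of $Q_{\lambda_1}$. Then (\ref{sys}) shows that $\lambda_1w=1$. The converse is clear, and Theorem~2 is proved.

\subsection{The upper bounds and their optimality}

Applying (\ref{T2}) to all uniformizations gives $\varrho\sqrt\Lambda\le1$. For a M\"obius transformation $\Psi$ of $S^2$ we have
\[ \int_{S^2}h_{\Phi\circ\Psi^{-1}}^2=\int_{S^2}h_\Phi^2\,h_\Psi^2 , \]
where $\Psi^*g_o=h_\Psi^4g_o$. This integral tends to zero as $\Psi$ leaves every compact set. The supremum defining $\varrho$ is therefore attained, and $\varrho\sqrt\Lambda=1$ forces some $h_\Phi$ to be constant.

Next we insert $f=h_\Phi$ into (\ref{scalar}):
\[ 4\pi\Lambda\le\lambda_1\int_{S^2}h_\Phi^2+\int_{S^2}\frac{|\grad h_\Phi|^2}{h_\Phi^2}\le4\pi\varrho\sqrt\Lambda+\int_{S^2}\frac{|\grad h_\Phi|^2}{h_\Phi^2} . \]
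The infimum over $\Phi$ gives $\Lambda\le\varrho\sqrt\Lambda+\dd/4\pi$.

Fix $r\in(0,1]$ and a smooth positive periodic function $W$ on $\R$ with mean $1$ and mean square $r^{-2}$. The functions $w_j=W(jx_3)$ on $S^2\subset\R^3$ are uniformly bounded and converge weakly to $1$. The metrics $g_j=w_j^2g_o$ satisfy $\vol(S^2,g_j)\to4\pi r^{-2}$, so $\liminf\varrho(g_j)\ge r$. By (\ref{T2}), $\limsup\lambda_1(g_j)\le1$.

The $L^2$-normalized solutions of $D_o\psi_j=\lambda_1(g_j)w_j\psi_j$ are bounded in $H^1$. Any subsequence has a further subsequence converging in $L^2$ to a non-zero solution of $D_o\psi=\lambda\psi$, where $\lambda\in[0,1]$ is the limit of the eigenvalues. This is possible only for $\lambda=1$. Hence $\lambda_1(g_j)\to1$ and $\Lambda(g_j)\to r^{-2}$. Finally, $\varrho\le\Lambda^{-1/2}$ shows that $\varrho(g_j)\to r$.

\medskip\noindent{\bf Remark:} Consider the ellipsoid $x^2+y^2+z^2/a^2=1$ with $a<1$, and let $\rho\in(0,1]$ be the stereographic radius on a hemisphere. The uniformization in \cite[Section 4.2]{AF} satisfies $h^2\ge\rho^{1/\sqrt{1-a^2}}(1+\rho^2)/(2\rho)$ on both hemispheres. Hence $\liminf_{a\to0}\int_{S^2}h^2\ge8\pi\int_0^1\frac{\rho\,d\rho}{1+\rho^2}=4\pi\ln2$, and (\ref{T2}) gives
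\[ \limsup_{a\to0}\lambda_1^2\le(\ln2)^{-2}\approx2.081 . \]
The bound in \cite{AF} is $\frac32+\ln2\approx2.193$, and the Lott--B\"ar lower bound tends to $2$.

\subsection{The lower bound}

We rely on three published results.
\begin{itemize}
\item[a.)] On a closed spin surface, the metrics whose non-harmonic eigenspinors have no zeros are $C^1$-dense in each conformal class (A.~Hermann \cite{He}).
\item[b.)] If a simply connected surface carries a spinor field of length one with $D\varphi=H\varphi$, then it can be isometrically immersed into $\R^3$ with mean curvature $H$ (Th.~Friedrich \cite{Fr}).
\item[c.)] There is a constant $C_0$ such that for every smooth map $\nu:S^2\to S^2\subset\R^3$ of degree one, some M\"obius transformation $\Psi$ satisfies $\int|d\nu-d\Psi|^2\le C_0\bigl(\int|d\nu|^2-8\pi\bigr)$ (see \cite[Theorem 2.4]{BMS} and \cite{To}).
\end{itemize}
Both $\Lambda$ and $\varrho$ are continuous under uniform convergence of the conformal factor. By a.) we may thus assume that an eigenspinor $\psi$ for $\lambda_1$ has no zeros. In the metric $\tilde g=|\psi|^4g$, the field $\psi/|\psi|$ solves the equation in b.) with $H=\lambda_1|\psi|^{-2}$. We obtain an isometric immersion of $(M^2,\tilde g)$ with $H^2\tilde g=\lambda_1^2g$.

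In this paragraph and the next, norms and integrals on $M^2$ refer to $\tilde g$. Let $\nu$ be the Gauss map, which has degree one, and let $\beta=\frac12|\kappa_1-\kappa_2|$, where $\kappa_1,\kappa_2$ are the principal curvatures. Then $|d\nu|^2=2(H^2+\beta^2)$ and $\|H\|^2=4\pi\Lambda$. The Gaussian curvature is $H^2-\beta^2$, so the Gauss--Bonnet theorem gives
\[ \|\beta\|^2=4\pi(\Lambda-1),\qquad\|d\nu\|^2-8\pi=16\pi(\Lambda-1). \]

Statement c.) is conformally invariant in the domain. It provides a conformal diffeomorphism $\Psi:M^2\to S^2$ with $\|d\nu-d\Psi\|^2\le16\pi C_0(\Lambda-1)$. Since $H\le|d\nu|/\sqrt2\le H+\beta$,
\[ \Bigl\|H-\frac{|d\Psi|}{\sqrt2}\Bigr\|\le\|\beta\|+\frac{\|d\nu-d\Psi\|}{\sqrt2}\le\bigl(1+\sqrt{2C_0}\bigr)\sqrt{4\pi(\Lambda-1)} . \]
We have $\Psi^*g_o=\frac12|d\Psi|^2\tilde g$. For $\Phi=\Psi^{-1}$, the square of the left-hand side is therefore $\int_{S^2}(\lambda_1h_\Phi^2-1)^2\,dS^2$. By (\ref{dist}), this is at least $4\pi(1-\varrho^2)$. Theorem~3 follows, with $c=(1+\sqrt{2C_0})^{-2}$.

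\section{Intrinsic upper bounds for surfaces of positive genus}

\subsection{The torus}

Let $T^2=\C/\Gamma$, with lattice basis $v_1,v_2$, dual basis $v_1^*,v_2^*$ and spin structure $(\varepsilon_1,\varepsilon_2)\in\{0,1\}^2$. After rescaling $g$, we may assume that $w=h^2$ has mean value $1$.

Half-spinors are functions $u$ on $\C$ with $u(z+v_i)=(-1)^{\varepsilon_i}u(z)$. The flat Dirac operator is
\begin{equation}\label{flat}
D_o(u,v)=(-2\,\partial v,\ 2\,\bar\partial u),\qquad \partial=\tfrac12(\partial_x-i\partial_y),\quad\bar\partial=\tfrac12(\partial_x+i\partial_y).
\end{equation}
By (\ref{conf}), the numbers $\mu_j(g)$ are the non-zero singular values of $A=2w^{-1}\bar\partial$ with respect to the norm $\|u\|_w^2=\int_{T^2}w|u|^2$. The numbers $\mu_j(g_o)$ are the lengths of the non-zero vectors in
\[ \mathcal P=2\pi\Gamma^*+\pi(\varepsilon_1v_1^*+\varepsilon_2v_2^*)\subset\C . \]

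The singular values of $A$ depend on $w$, but we can exhibit eigenvalues of $A$ that do not. We use a complex gauge transformation, as Y.~Aharonov and A.~Casher \cite{AC} do for zero modes. Since $w-1$ has mean zero, there is a smooth function $F:T^2\to\C$ with $2\bar\partial F=w-1$. For $p\in\mathcal P$ put
\[ u_p=\exp\bigl(i\langle p,z\rangle+ipF\bigr), \]
where $\langle\,,\rangle$ is the real scalar product. Then $2\bar\partial u_p=(ip+ip(w-1))u_p$, that is,
\[ Au_p=ip\,u_p . \]
The kernel of $A$ is zero unless the spin structure is trivial, in which case it consists of the constants. In that case, $\int wu_p=\frac{2}{ip}\int\bar\partial u_p=0$ for $p\ne0$. So for $p\neq0$ the function $u_p$ is always orthogonal to the kernel.

We finish with the argument behind H.~Weyl's inequalities \cite{We}. Let $p_1,\dots,p_n$ be $n$ shortest non-zero vectors of $\mathcal P$. The functions $u_{p_j}$ span an $n$-dimensional $A$-invariant space $E$. Let $s_1\le\dots\le s_n$ be the singular values of $A|_E$. The min-max principle on the orthogonal complement of the kernel gives $\mu_j(g)\le s_j$. Hence
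\[ \mu_1(g)\cdots\mu_n(g)\le s_1\cdots s_n=|\det A|_E|=|p_1|\cdots|p_n| , \]
which proves Theorem~4.

\medskip\noindent{\bf Remark:} In our normalization, Theorem~4 gives $\mu_1^2(g)\le\mu_1^2(g_o)$. Write $m_j$ for the mean value of $w^{-j}$. The bound in \cite[Theorem 3]{AF} is at least $\mu_1^2(g_o)\,m_3/m_1$, and the first bound in \cite[Theorem 4]{AF} is at least $\mu_1^2(g_o)\,m_1$. By Jensen's inequality, $m_3/m_1\ge m_1^2>1$ unless $w$ is constant.

Equality in Theorem~4 is not confined to flat metrics. If $w$ depends only on $\langle p_1,z\rangle$, then $u_{\pm p_1}$ are also eigenfunctions of $A^*=-2w^{-1}\partial$, so $|p_1|$ is a singular value of $A$ of multiplicity at least two (compare \cite{AAF}). If $\pm p_1$ are the only shortest non-zero vectors of $\mathcal P$ and $w$ is uniformly close to $1$, continuity gives $\mu_1(g)=\mu_2(g)=|p_1|$.

\subsection{Arbitrary positive genus}

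Let $\gamma\ge1$ be the genus. On one of the half-spinor bundles, $D+i\eta\,\cdot$ is, up to a factor, the Cauchy--Riemann operator of $S\otimes L_\eta$. Here $S$ is the square root of the canonical bundle given by the spin structure, and $L_\eta$ is the flat line bundle with connection $d+i\eta$. Every holomorphic line bundle of degree zero is of the form $L_\eta$, and $S$ has degree $\gamma-1$. Since effective divisors of degree $\gamma-1$ exist, $\Theta$ is not empty; it is the lift of the theta divisor.

For $\eta\in\Theta$ one has at once $\lambda_1\le\max|\eta|_g$, as in the method of C.~Vafa and E.~Witten \cite{VW}. We optimize this bound over all complex gauge transformations.

Let $m$ be the maximum in Theorem~5. In terms of the metric $g$, the functional $\xi\mapsto\int\langle\eta,\xi\rangle\,dM^2$ on the harmonic forms has norm $m$ with respect to $\int|\xi|\,dM^2$. By the Hahn--Banach theorem, it is represented by a measurable real $1$-form $\alpha$ with $|\alpha|_g\le m$. The difference $\alpha-\eta$ is orthogonal to all harmonic forms, so the Hodge decomposition reads
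\[ \alpha=\eta+da+*db , \]
where the real functions $a,b$ belong to $W^{1,q}$ for all $q<\infty$. In particular they are continuous.

The operator $D+i\eta\,\cdot$ interchanges the half-spinor bundles. Its kernel therefore contains a field $\psi\ne0$ with $\omega\cdot\psi=\pm i\psi$, and then $*db\cdot\psi=\mp i\,db\cdot\psi$. The field $\chi=e^{-ia\mp b}\psi$ belongs to $H^1$ and satisfies
\[ D\chi=(-i\,da\mp db-i\eta)\cdot\chi=-i\alpha\cdot\chi . \]
Thus $|D\chi|\le m|\chi|$ almost everywhere, and $\lambda_1\le m$. This proves Theorem~5.

\section{The first eigenvalue of the Dirac operator on a thin perforated disc}

Fix $m>0$. For small $d>0$ put $\varepsilon=md^2/2\pi$ and $\tau=d^3$. Let $z_j$ be the points of the lattice $d\,\mathbb Z^2\subset\C$ with $|z_j|\le1-2d$. Let $U_0$ be the closed unit disc with the open discs of radius $\varepsilon$ around the $z_j$ removed. All limits below refer to $d\to0$, and $C$ denotes constants independent of $d$. The area of $U_0$ tends to $\pi$, and the length of its boundary tends to $\pi(m+2)$.

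\subsection{The surface and its mean curvature}

Choose a smooth function $\kappa\ge0$ on $[0,2]$ with integral $\pi$. We require it to be symmetric about $1$, non-decreasing on $[0,1]$, and to vanish to infinite order at $0$. For $\vartheta(s)=\int_0^s\kappa$ we have $\vartheta\le\kappa$ on $[0,1]$, and hence $\sin\vartheta\le\kappa$ on $[0,2]$. The plane curve with curvature $\kappa$, scaled by the factor $\tau$, is a symmetric U-turn.

Place two horizontal copies of $U_0$ symmetrically about the plane $x_3=0$, at a distance equal to the width of the turn. Join each pair of boundary circles by the surface of revolution generated by the turn, bulging out of $U_0$. We call these pieces the rims. The result is a smooth embedded surface $M^2$.

On the flat parts $H=0$. On a rim, at distance $r$ from its axis,
\[ 2H=\frac{\kappa}{\tau}\pm\frac{\sin\vartheta}{r} , \]
with the minus sign at the holes. Since $\tau/\varepsilon\to0$, we have $H\ge0$ for small $d$. The integral of $H$ over a rim is $\frac\pi2+o(1)$ times the length of its boundary circle. Therefore
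\begin{equation}\label{avg}
\frac1{\vol(M^2,g)}\int_{M^2}H\,dM^2\longrightarrow\frac\pi4\,(m+2) .
\end{equation}
By Theorem~1, $\lambda_1$ remains bounded. We shall show that $\liminf\lambda_1\ge m$.

\subsection{Reduction to a planar problem}

We parametrize the upper half of $M^2$ conformally by a planar domain $U\supset U_0$. On the flat part we use the identity. On a rim with profile arc length $\ell$ we use the radial coordinate $\rho$ defined by $d\log\rho=\pm d\ell/r$. The domain $U$ is a disc of radius $1+o(1)$ with holes of radius $\varepsilon'=\varepsilon(1+o(1))$ around the $z_j$. The metric is $w^2|dz|^2$, and $w\to1$ uniformly.

Let $E_1,E_2,E_3$ be the standard basis of $\R^3$, and let $x'$ denote the mirror image of $x$ in the plane $x_3=0$. By (\ref{Dext}), the involution $\Psi(x)\mapsto iE_3\cdot\Psi(x')$ commutes with $D$. Hence there is an eigenspinor $\Psi$ for $\lambda_1$ which is even or odd under it. On the boundary of the upper half, $iE_3\cdot\Psi=\pm\Psi$, with the same sign on all components.

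Let $n$ be the outer unit normal of $U$, extended radially over the rims. The frame $(w^{-1}\partial_x,w^{-1}\partial_y,-N)$ is obtained from $(E_1,E_2,E_3)$ by a rotation $R$. It is the identity on the flat part, and on a rim it turns $E_3$ towards $n$ through the angle $\vartheta\in[0,\pi/2]$. It has a continuous lift $\tilde R$ to $\operatorname{Spin}(3)$, and $R^{-1}E_3=-n$ on $\partial U$.

Let $E_j$ act as $i$ times the $j$-th Pauli matrix, and regard $n$ as a complex number. By (\ref{conf}) and (\ref{flat}), the field $(u,v)=w^{1/2}\tilde R^{-1}\Psi$ solves
\[ 2\bar\partial u=\lambda_1wv,\quad-2\partial v=\lambda_1wu\quad\text{in }U,\qquad v=\pm nu\quad\text{on }\partial U , \]
again with one sign on the whole boundary. Replacing $(u,v)$ by $(\bar v,-\bar u)$ if necessary, we may assume that $\int_Uw|v|^2\le\int_Uw|u|^2=1$. Let $\sigma$ be the arc length measure on $\partial U$. Integrating $2\bar\partial(u\bar v)$ over $U$ gives
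\begin{equation}\label{bdry}
\int_{\partial U}|u|^2\,d\sigma=\lambda_1\Bigl|\int_Uw\bigl(|u|^2-|v|^2\bigr)\Bigr|\le\lambda_1 .
\end{equation}

\subsection{Evaluation of the limit}

We extend $u$ and $v$ by zero to $\C$, and first show that the functions $u$ form a relatively compact family in $L^2(\C)$. In the sense of distributions,
\[ 2\bar\partial u=\lambda_1wv-nu\,\sigma . \]
Every disc of radius $s$ has $\sigma$-measure at most $Cs$. Indeed, for $s\le d$ it meets a bounded number of circles, and for $d\le s\le2$ it meets at most $Cs^2/d^2$ small circles, each of length at most $Cd^2$. Hence $\int|z-\zeta|^{-1/2}d\sigma(\zeta)\le C$ for all $z$.

The kernel of $(1-\Delta)^{-3/4}$ on $\R^2$ is bounded by $C|z|^{-1/2}$. Schur's test and (\ref{bdry}) therefore give
\[ \|nu\,\sigma\|^2_{H^{-3/4}}\le C\int_{\partial U}|u|^2\,d\sigma\le C . \]
So $\bar\partial u$ is bounded in $H^{-3/4}(\C)$, and $u$ is bounded in $H^{1/4}(\C)$. Rellich's theorem gives the compactness.

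Let $a_j$ be the mean value of $u$ over the annulus $d/4<|z-z_j|<d/2$. Consider the step function equal to $a_j$ on the square of side $d$ centred at $z_j$. The operators that assign this step function to $u$ are uniformly bounded on $L^2(\C)$ and converge strongly to the restriction to the unit disc. The convergence is uniform on compact sets, so
\begin{equation}\label{step}
\sum_jd^2|a_j|^2\longrightarrow1 .
\end{equation}

Let $c_j(s)$ be the mean value of $u$ over the circle $|z-z_j|=s$, for $\varepsilon'\le s\le d/2$. In polar coordinates around $z_j$, the derivative $c_j'(s)$ is the mean value of $2e^{-i\theta}\bar\partial u$ over this circle. With $A_j=\{\varepsilon'<|z-z_j|<d/2\}$ we obtain
\[ |a_j-c_j(\varepsilon')|\le C\int_{A_j}\frac{|v|}{|z-z_j|}\le C\sqrt{\log(1/d)}\ \|v\|_{L^2(A_j)} . \]
The annuli $A_j$ are disjoint, so $\sum_jd^2|a_j-c_j(\varepsilon')|^2\le Cd^2\log(1/d)\to0$. Together with (\ref{bdry}) and (\ref{step}), this yields
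\[ \lambda_1\ge\sum_j2\pi\varepsilon'\,|c_j(\varepsilon')|^2=(m+o(1))\sum_jd^2|c_j(\varepsilon')|^2\longrightarrow m . \]
By (\ref{avg}), the ratio of $\lambda_1$ to the average of $H$ is at least $\frac4\pi\cdot\frac m{m+2}-o(1)$. Since $m$ is arbitrary, Theorem~6 is proved.

\medskip\noindent{\bf Remark:} On these surfaces $H\ge1/(C\tau)$ on a band of width comparable to $\tau$ in each rim. The Poincar\'e inequality on the cells of size $d$, with a comparison of circular means as above, gives for every function $f$
\[ \int_{M^2}f^2\le C\bigl(\tau+d^2\log(1/d)\bigr)\int_{M^2}\bigl(H^2f^2+|\grad f|^2\bigr). \]
Thus the bound (\ref{AF1}) tends to infinity, whatever the choice of $f$. The bound (\ref{T1b}) tends to $\frac\pi2(m+2)$, while $\liminf\lambda_1\ge m$.

\end{document}
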